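\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\RE{\mathbb R}
\def\DD{\mathbb D}
\def\X{\mathsf X}
\def\Y{\mathsf Y}
\def\OO{\mathcal O}
\def\ran{\operatorname{ran}}
\def\sgn{\operatorname{sgn}}
\def\mean{\operatorname{mean}}
\def\SL{S\!L}
\def\DL{D\!L}
\def\ex{{\rm ex}}
\def\inn{{\rm in}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[The factorization method for mixed obstacles]
{Mixed planar obstacles in the Laplace domain: the factorization method without definiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\RE^2$ be a Lipschitz obstacle whose components carry independently chosen boundary conditions (Dirichlet, Neumann, Robin, semi-transparent). Let $F^\Lambda_\lambda$ be the Laplace transform, at one fixed parameter, of the scattered waves produced and recorded in a disc $B$ away from $\Omega$. If $\{\mu_k,v_k\}$ is the eigensystem of $F^\Lambda_\lambda$ and $g^x_\lambda$ is the fundamental solution with pole at $x\notin\overline B$, we prove that
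$$
x\in\Omega\iff\sum_{k=1}^\infty\frac{|\langle g^x_\lambda,v_k\rangle_{L^2(B)}|^2}{|\mu_k|}<+\infty\,.
$$
Mantile and Posilicano obtained this criterion when the middle operator in the factorization of $F^\Lambda_\lambda$ is sign-definite. Here that operator may have infinitely many directions of both signs, as happens when sound-soft and sound-hard components coexist. The data are not modified and no information on the position of the components is used. The same series with $\mu_k$ in place of $|\mu_k|$ distinguishes the two kinds of components.
\end{abstract}

\maketitle

\section{Introduction.}

We study the reconstruction, by the factorization method, of an obstacle made of pieces with different physical properties. The method, due to Kirsch \cite{K}, starts from a representation $F=S^*M^{-1}S$ of the data operator and decides whether a point belongs to the obstacle from the convergence of one series. Its justification rests on a range identity such as $\ran(|F|^{1/2})=\ran(S^*)$. The standard theorems of this kind require $M$ to be definite up to a compact perturbation (see \cite[Theorems 1.23 and 2.15]{KG}). This fails as soon as one component is sound-soft and another is sound-hard.

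For such mixed obstacles Grinberg and Kirsch (\cite{GK}, \cite[Chapter 3]{KG}) assume that one knows a domain which covers the components of one type and avoids the others, and they add an artificial operator to the data. The refinement in \cite{F1} needs such a domain as well. The monotonicity method does without it (see \cite[Theorem 5.5]{AG} and \cite{F2}, where the two approaches are compared), but it tests whole domains, each through an eigenvalue problem of its own. Mixed obstacles can also be treated by the probe and singular sources methods \cite{I}. Thus uniqueness is not at issue. The question is whether the factorization criterion itself remains true for the unmodified data, and we know of no earlier proof of this for mixed obstacles.

We give a positive answer in the plane, in the Laplace domain setting of Mantile and Posilicano \cite{MP}. There $\Delta_\Lambda\le\lambda_\Lambda$ is a self-adjoint Laplacian with boundary conditions on $\Gamma=\partial\Omega$, and the data are
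\be\label{data}
F^\Lambda_\lambda f:=\int_0^\infty e^{-\sqrt\lambda\,t}\big(u^\Lambda_f(t)-u^0_f(t)\big)\big|_B\,dt\,,\qquad f\in L^2(B)\,,
\ee
for one $\lambda>\lambda_\Lambda\ge0$. The functions $u^\Lambda_f$ and $u^0_f$ are the perturbed and the free wave with initial position $0$ and initial velocity $f$. Theorem 4.2 of \cite{MP} recovers $\Omega$ when $M$ is coercive or sign-definite; as $M$ is self-adjoint, the two conditions are equivalent. In Theorem \ref{main} below each component has its own sign, unknown to the observer, and that sign is required only modulo compact operators. The theorem also recovers the signs.

The proof has two parts. Let $J$ be the operator which multiplies boundary functions by the sign of their component. The operator theoretic part reduces the range identity to the invariance under $J$ of $\ran((SS^*)^{\eta/2})$ for a small $\eta>0$. This strategy comes from the theory of indefinite Sturm--Liouville problems (Beals \cite{Be}, \'Curgus \cite{Cu}, Pyatkov \cite{Py}). In that theory the intermediate spaces are Sobolev spaces and cut-off functions are available. Here $S$ is analytically smoothing and they are not. The new ingredient is Theorem \ref{flux}, a H\"older bound for the flux, around a single component, of the current formed by an incident and a scattered field. We obtain it by propagating smallness for the \emph{product} of the two fields. The tools are an inequality of Dong's type \cite{Do}, Duffin's conjugate functions \cite{Du} and the similarity principle of Bers and Vekua \cite{V}.

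These tools are two-dimensional, whereas \cite{MP} works in every dimension; we do not settle the mixed problem in dimension three or more. Nor do we treat screens, a change of sign along a single boundary curve, or far field data at a real frequency. We take $B$ Lipschitz with connected exterior. This does not restrict the reconstruction, since data on any open set contain the data on a disc.

\section{The resolvent formula for mixed boundary conditions.}

Throughout, $\Omega$ and $B$ are non-empty bounded open subsets of $\RE^2$, each with Lipschitz boundary and connected exterior, and $\overline\Omega\cap\overline B=\emptyset$. Their components are finitely many Jordan domains with disjoint closures. Those of $\Omega$ are denoted by $\Omega_j$, with boundaries $\Gamma_j$ and outer normal $\nu$. We set $\Omega_\ex:=\RE^2\backslash\overline\Omega$. The Dirichlet and Neumann traces are $\gamma_0$ and $\gamma_1$, and $[\gamma_i]:=\gamma_i^\ex-\gamma_i^\inn$.

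Fix $\lambda=\kappa^2$, $\kappa>0$. By a \emph{solution} we mean a solution of $(-\Delta+\lambda)p=0$. Let $R^0:=(-\Delta+\lambda)^{-1}$, with kernel $g^x_\lambda(y)=(2\pi)^{-1}K_0(\kappa|x-y|)$. Let $\SL$ and $\DL$ be the corresponding layer potentials and $\mathcal N$ the interior Dirichlet-to-Neumann map. We call a bounded self-adjoint operator \emph{positive definite} if its quadratic form dominates a positive multiple of the squared norm.

The following facts hold on $\Gamma$ and on each $\Gamma_j$ (see \cite{Co} and \cite[Chapters 4, 6, 7]{McL}). The operator $\gamma_0\SL$ is positive definite on $H^{-1/2}$, and $-\gamma_1\DL$ and $\mathcal N$ are positive definite on $H^{1/2}$. For $0\le t\le1$,
\be\label{iso}
\gamma_0\SL:H^{t-1}\to H^t\quad\text{and}\quad\mathcal N:H^t\to H^{t-1}\quad\text{are isomorphisms.}
\ee
A solution $p$ near $\overline\Omega_j$ equals $\SL(\gamma_0\SL)^{-1}\gamma_0p$ in $\Omega_j$. Hence
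\be\label{interior}
\|p\|_{C^1(K)}\le C_K\|\gamma_0p\|_{L^2(\Gamma_j)}\,,\qquad K\subset\Omega_j\ \text{compact}.
\ee

\subsection{The hypotheses.}
Let $\Gamma=\Gamma_+\cup\Gamma_-$ be a partition of the curves $\Gamma_j$ into two groups, one of which may be empty. Put
$$
\X:=\bigoplus_jH^{t_j}(\Gamma_j)\,,\qquad 0\le t_j\le1/2\,.
$$
We write $\Pi_j$ and $\Pi_\pm$ for multiplication by the indicator functions of $\Gamma_j$ and $\Gamma_\pm$. We consider self-adjoint operators $\Delta_\Lambda\le\lambda_\Lambda$ in $L^2(\RE^2)$, $0\le\lambda_\Lambda<\lambda$, for which there is a self-adjoint isomorphism $M:\X^*\to\X$ with the following properties.
\begin{itemize}
\item[(H1)] If $f\in L^2(\RE^2)$ has compact support in $\Omega_\ex$, then
$$
(-\Delta_\Lambda+\lambda)^{-1}f=R^0f+\SL\,M^{-1}\gamma_0R^0f\quad\text{in }\Omega_\ex\,.
$$
\item[(H2)] On $\Pi_\pm\X^*$, the operator $\pm\Pi_\pm M\Pi_\pm$ is the sum of a positive definite and a compact operator.
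\item[(H3)] $\Pi_\pm M\Pi_\mp=-\Pi_\pm\gamma_0\SL\,\Pi_\mp$.
\end{itemize}
Property (H3) says that the boundary conditions do not couple $\Gamma_+$ with $\Gamma_-$.

\subsection{Local boundary conditions.}\label{local}
Assign to each $\Gamma_j$ any one of the following conditions, with real coefficients.
\begin{itemize}
\item[(D)] $\gamma_0^{\inn}u=\gamma_0^{\ex}u=0$.
\item[(R)] $\gamma_1u+\beta\gamma_0u=0$ on both sides, with $\beta\in L^r(\Gamma_j)$, $r>1$. The case $\beta=0$ is the Neumann condition.
\item[($\delta$)] $[\gamma_0]u=0$ and $[\gamma_1]u=\alpha\gamma_0u$, with $\alpha,1/\alpha\in L^\infty(\Gamma_j)$ and $\alpha$ of one sign on $\Gamma_j$.
\item[($\delta'$)] $[\gamma_1]u=0$ and $\gamma_1u=\theta[\gamma_0]u$, with $\theta\in L^r(\Gamma_j)$, $r>1$.
\end{itemize}
The operator $-\Delta_\Lambda$ is defined by a form on $H^1(\RE^2\backslash\Gamma)$, with the constraints on $\gamma_0u$ in (D) and ($\delta$). The form is the Dirichlet integral plus, in the last three cases respectively, the integrals over $\Gamma_j$ of
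$$
\beta(|\gamma_0^\inn u|^2-|\gamma_0^\ex u|^2)\,,\qquad\alpha|\gamma_0u|^2\,,\qquad\theta|[\gamma_0]u|^2\,.
$$
It is closed and bounded below, because the traces are compact into $L^q(\Gamma)$ for $q<\infty$.

\begin{lemma}\label{models}
These operators satisfy {\rm(H1)--(H3)} for every $\lambda>\lambda_\Lambda$. The set $\Gamma_-$ consists of the curves of type {\rm(D)} and those of type $(\delta)$ with $\alpha>0$.
\end{lemma}

\begin{proof}
Following the Kre\u{\i}n-type formulae in \cite[Section 2]{MP}, set
$$
\begin{array}{c|cccccc}
&\tau_j&G_j&\Theta_j&\Y_j&L_j&t_j\\ \hline
{\rm(D)}&\gamma_0&\SL&0&H^{1/2}&1&1/2\\
{\rm(R)}&\gamma_1+\beta\gamma_0&\DL+\SL\,\beta&0&H^{-1/2}&\mathcal N+\beta&1/2\\
(\delta)&\gamma_0&\SL&-1/\alpha&L^2&1&0\\
(\delta')&\gamma_1&\DL&\theta&H^{-1/2}&\mathcal N&1/2
\end{array}
$$
Let $\tau,\Theta,\Y,L$ be the direct sums, $G\varphi:=\sum_jG_j\varphi_j$, and $\widehat M:=\Theta-\tau G:\Y^*\to\Y$. This operator is self-adjoint. Modulo compact operators it is block diagonal, with blocks $-\gamma_0\SL$, $-\gamma_1\DL$, $-1/\alpha$, $-\gamma_1\DL$ in the four cases. So it is Fredholm of index zero.

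By the jump relations, if $\widehat M\varphi=\tau R^0f$, then $u=R^0f+G\varphi$ satisfies the boundary conditions and $(-\Delta_\Lambda+\lambda)u=f$. Taking $f=0$, we see that $\widehat M\varphi=0$ implies $G\varphi=0$, hence $\varphi=0$. Therefore $\widehat M$ is invertible and
$$
(-\Delta_\Lambda+\lambda)^{-1}=R^0+G\widehat M^{-1}\tau R^0\,.
$$

The map $L:\X\to\Y$ is an isomorphism. Indeed $\mathcal N+\beta$ has index zero, and an element of its kernel would give an eigenfunction of $\Delta_\Lambda$, supported in $\overline\Omega_j$, with eigenvalue $\lambda$. For solutions $p$ near $\overline\Omega_j$ one has $\tau_jp=L_j\gamma_0p$. Choosing $p=g^y_\lambda$ gives $G_j=\SL\,L_j^*$ outside $\overline\Omega_j$. Thus $M:=L^{-1}\widehat M(L^*)^{-1}$ has the three properties.
\end{proof}

\section{A flux estimate in the Laplace domain.}

The Laplace transform of the sine propagator is the resolvent. So \eqref{data} and (H1) give
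\be\label{factor}
F^\Lambda_\lambda=S^*M^{-1}S\,,\qquad Sf:=\gamma_0R^0f\,,\qquad S^*\phi=(\SL\phi)|_B\,,
\ee
where $S:L^2(B)\to\X$ is compact. If $S^*\phi=0$, then $\SL\phi$ vanishes in $\Omega_\ex$ by analyticity, so $\gamma_0\SL\phi=0$ and $\phi=0$. Hence $S$ has dense range.

The pairing $\langle\phi,Sf\rangle$ is bounded both by $\|\phi\|\,\|Sf\|$ and by $\|S^*\phi\|\,\|f\|$. We show that a power of the second bound survives when the pairing is restricted to one component.

\begin{theorem}\label{flux}
There are $C>0$ and $\delta\in(0,1)$ such that, for all $j$, $f\in L^2(B)$ and $\phi\in\X^*$,
\be\label{fluxest}
|\langle\phi,\Pi_jSf\rangle|\le C\big(\|\phi\|_{\X^*}\|Sf\|_\X\big)^{1-\delta}\big(\|S^*\phi\|_{L^2(B)}\|f\|_{L^2(B)}\big)^\delta\,.
\ee
\end{theorem}

\subsection{Notation and classical tools.}\label{tools}
Write $z=x_1+ix_2$ and $\partial=\frac12(\partial_1-i\partial_2)$. For a real function $p$ put
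$$
W^\pm_p:=\partial p\pm\tfrac\kappa2\,p\,,\qquad U_p:=(|\nabla p|^2+\lambda p^2)^{1/2}\,,\qquad\ell_p:=\log U_p+\lambda|z|^2\,.
$$
Then $U_p^2=2|W_p^+|^2+2|W_p^-|^2$, and
\be\label{W}
(-\Delta+\lambda)p=\rho\quad\Longrightarrow\quad\bar\partial W_p^\pm=\pm\tfrac\kappa2\,\overline{W_p^\pm}-\tfrac14\rho\,.
\ee
Where $p$ is a solution, $\ell_p$ is subharmonic (Lemma \ref{dong} in the Appendix).

We use four classical facts. The symbols $\DD_r$ denote concentric discs of radius $r$.
\begin{itemize}
\item[(S1)] (Two constants theorem \cite{Ra}.) Given a bounded domain $V$, a disc $V_0\subset V$ and a compact $K\subset V$, there is $\vartheta\in(0,1)$ such that $\sup_K\ell\le\vartheta\sup_{V_0}\ell+(1-\vartheta)\sup_V\ell$ for all $\ell$ subharmonic in $V$.
\item[(S2)] (Riesz decomposition and Harnack's inequality.) If $\ell\le0$ is subharmonic in $\DD_{3r}$, then its Riesz mass in $\DD_{2r}$, $\|\ell\|_{L^2(\DD_r)}$ and $\|\nabla\ell\|_{L^1(\DD_r)}$ are at most $C_r|\sup_{\DD_r}\ell|$.
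\item[(S3)] (\cite[Theorem 4.1.9]{Ho}.) A sequence of subharmonic functions in a domain, locally uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence $v_n$ converging in $L^1_{\rm loc}$ to a subharmonic $v$. In the second case $\limsup_n\sup_K(v_n-\chi)\le\sup_K(v-\chi)$ for $K$ compact and $\chi$ continuous.
\item[(S4)] (Similarity principle \cite{V}.) If $V$ is bounded and $|\sigma|\le\kappa$, then $s:=(\pi z)^{-1}*(1_V\sigma)$ solves $\bar\partial s=\sigma$ in $V$, and $\|s\|_{C^{3/4}(\overline V)}+\|\nabla s\|_{L^2(V)}\le C_{V,\kappa}$. If $H\in L^2(V)$ and $\bar\partial H=\sigma H+g$, then $\bar\partial(e^{-s}H)=e^{-s}g$.
\end{itemize}

Let $\omega$ be the bounded harmonic function in the domain $\OO:=\RE^2\backslash(\overline\Omega\cup\overline B)$ with boundary values $0$ on $\Gamma$ and $1$ on $\partial B$. Extend it by these constants to $\overline\Omega$ and $\overline B$. The letter $D$ denotes any component of $\Omega\cup B$. Set $\omega_D:=\omega$ if $D\subset\Omega$ and $\omega_D:=1-\omega$ if $D\subset B$.

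Map the exterior of $D$ conformally onto that of a disc and use reflection and Hopf's lemma. One finds $\epsilon>0$ with the following properties. For $0<t\le7$, the component $D_t$ of $\{\omega_D<t\epsilon\}$ containing $\overline D$ is a smooth Jordan domain. The sets $\overline{D_7}$ are pairwise disjoint, and $\nabla\omega\ne0$ in $D_7\backslash\overline D$. We put
$$
D_{t,t'}:=\overline{D_{t'}}\backslash D_t\,,\qquad\OO_1:=\RE^2\backslash\bigcup_D\overline{D_2}\,.
$$
If $D=\Omega_j$, $\phi$ is real, $w=\SL\phi$, and $p$ is a real solution in $D_7$, then Green's formula gives
\be\label{green}
|\langle\phi,\Pi_j\gamma_0p\rangle|=\Big|\int_{\partial D_5}(w\,\partial_\nu p-p\,\partial_\nu w)\Big|\le C\sup_{\partial D_5}U_pU_w\,.
\ee

\subsection{Proof of Theorem \ref{flux}.}
It suffices to treat real $f$ and $\phi$. Suppose that, for some $j$, \eqref{fluxest} fails with $C=n$ and $\delta=1/n$ for every $n\ge2$. Omitting the index $n$, we then have sequences $f$, $\phi$ such that
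\be\label{contra}
\|\phi\|=\|Sf\|=1\,,\qquad\Phi:=|\langle\phi,\Pi_jSf\rangle|>n\,b^{1/n}\,,\qquad b:=\|S^*\phi\|\,\|f\|>0\,.
\ee
Since $\Phi\le1$, we have $b<1$ and $b\to0$. Define $N$ by $\|S^*\phi\|=e^{-N}$. From $\|f\|\ge\|S\|^{-1}$ we get $e^{-N}\le\|S\|\,b$. Hence
\be\label{N}
N\to\infty\,,\qquad\|f\|=be^N\le e^N\,,\qquad\Phi\ge e^{-o(N)}\,.
\ee
We shall prove that $\Phi\le Cb^{\vartheta'}$ along a subsequence, with a fixed $\vartheta'>0$. This contradicts \eqref{contra}. Below, $n$ is large, constants do not depend on $n$, and the terms $o(N)$ are uniform in the points involved. Put $u:=R^0f$ and $w:=\SL\phi$.

\smallskip\noindent
\emph{Step 1: exponential profiles.} The functions $\ell_u/N$ and $\ell_w/N$ are subharmonic in $\RE^2\backslash\overline B$ and in $\Omega_\ex$ respectively. On compact subsets of these domains $U_u\le Ce^N$ and $U_w\le C$. By \eqref{green} and \eqref{N}, with $D=\Omega_j$,
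\be\label{lower}
\liminf_n\ \sup_{\partial D_5}(\ell_u+\ell_w)/N\ge0\,.
\ee
So neither sequence tends to $-\infty$, and by (S3) we may assume that they converge in $L^1_{\rm loc}$ to subharmonic functions $v\le1$ and $v^*\le0$.

By \eqref{interior}, $v\le0$ in $\Omega$. By interior regularity, $v^*\le-1$ in $B$. These bounds extend to the closures, since a domain is non-thin at its boundary points \cite[Theorem 3.8.3]{Ra}. The extended maximum principle \cite[Theorem 3.6.9]{Ra} gives $v\le\omega$ and $v^*\le-\omega$. By \eqref{lower} and (S3), each of $v-\omega$ and $v^*+\omega$ attains the value $0$ in $\OO$. Both therefore vanish identically in $\OO$.

To treat all components together, define
$$
(p,q,a_D):=\begin{cases}(u,\,w,\,1)&\text{if }D\subset\Omega\,,\\(e^Nw,\,e^{-N}u,\,b)&\text{if }D\subset B\,.\end{cases}
$$
Then $U_pU_q=U_uU_w$ and $\|q\|_{H^1(\RE^2)}\le Ca_D$. In $D_7$ the function $p$ is a solution, while $(-\Delta+\lambda)q=\rho$ with $\rho$ supported in $\overline D$. If $D=\Omega_i$, then $\rho$ is the layer with density $\Pi_i\phi$, and $\|\gamma_0p\|_{H^{t_i}(\Gamma_i)}\le1$. If $D\subset B$, then $\|\rho\|_{L^2(D)}\le b$ and $\|p\|_{L^2(D)}\le1$. We have shown that
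\be\label{L1}
\ell_p/N\to\omega_D\,,\qquad\ell_q/N\to-\omega_D\qquad\text{in }L^1_{\rm loc}(\OO)\,,
\ee
and (S3) yields
\be\label{upper}
U_p\le e^{N\omega_D+o(N)}\ \text{ on }\overline{D_7}\,,\qquad U_q\le e^{-N\omega_D+o(N)}\ \text{ on }D_{1,7}\,.
\ee

\smallskip\noindent
\emph{Step 2: the conjugate function.} Since $p$ is a solution in the simply connected domain $D_7$, there is a real function $P$ there with
$$
dP=e^{\kappa x_1}\big(-\partial_2p\,dx_1+(\partial_1p-\kappa p)\,dx_2\big)\,.
$$
The function $h:=p+ie^{-\kappa x_1}P$ satisfies
\be\label{h}
\bar\partial h=\tfrac\kappa2\,\bar h\,,\qquad|\nabla(e^{\kappa x_1}h)|\le CU_p\,.
\ee
In particular $h$ is a solution. By (S4), $h=e^{s_0}h_0$ in $D_7$, with $h_0$ holomorphic and $s_0$ bounded as in (S4). So $\log(|h|U_q)$ differs on $D_{1,6}$ from the subharmonic function $\log|h_0|+\ell_q$ by a uniformly bounded term.

If $D=\Omega_i$, normalize $P$ to have mean zero on $\Gamma_i$. Its tangential derivative is $e^{\kappa x_1}(\mathcal N-\kappa\nu_1)\gamma_0p$, which is bounded in $H^{t_i-1}(\Gamma_i)$ by \eqref{iso}. If $D\subset B$, normalize $P$ to have mean zero in $D$. Ne\v cas' inequality on Lipschitz domains \cite{Ne} gives $\|P\|_{L^2(D)}\le C\|\nabla P\|_{H^{-1}(D)}\le C$. Thus, in the two cases,
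\be\label{hnorm}
\|\gamma_0h\|_{H^{t_i}(\Gamma_i)}\le C\,,\qquad\text{respectively}\qquad\|h\|_{L^2(D)}\le C\,.
\ee
Hence $h$ is uniformly bounded on compact subsets of $D$. Integrating the gradient bound in \eqref{h} inside $D_t$ and using \eqref{upper}, we get $\sup_{D_t}|h|\le e^{Nt\epsilon+o(N)}$ for each fixed $t$. By monotonicity in $t$,
\be\label{hupper}
|h|\le e^{N\omega_D+o(N)}\quad\text{on }D_{1,6}\,.
\ee
We set $m_D:=\sup_{\partial D_5}|h|U_q$.

\smallskip\noindent
\emph{Step 3: there is $\vartheta\in(0,1)$ such that}
\be\label{three}
\sup_{D_{1,4}}|h|U_q\le C\big(a_D+a_D^\vartheta\,m_D^{1-\vartheta}\big)\,.
\ee
Let $H:=hW_q^\pm\in L^2(D_6)$. By \eqref{W} and \eqref{h},
\be\label{H}
\bar\partial H=\tfrac\kappa2\big(\bar hW_q^\pm\pm h\overline{W_q^\pm}\big)-\tfrac14h\rho=\sigma H-\tfrac14h\rho\,,\qquad|\sigma|\le\kappa\,.
\ee
By (S4), $e^{-s}H=H_0+H_1$, where $H_0$ is holomorphic in $D_6$ and
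$$
H_1:=-(4\pi z)^{-1}*(e^{-s}h\rho)\,.
$$
Fix a disc $V_0\Subset D$. Then
$$
\sup_{D_{1,5}}|H_1|+\|H_1\|_{L^1(V_0)}\le Ca_D\,.
$$
For $D\subset B$ this holds because $\|h\rho\|_{L^1}\le Cb$. For $D=\Omega_i$ it follows from \eqref{hnorm}, because $C^{3/4}$ functions are multipliers of $H^{t_i}(\Gamma_i)$ and both sets are at positive distance from $\Gamma_i$.

Moreover $\|H\|_{L^1(V_0)}\le C\|q\|_{H^1}\le Ca_D$. So $|H_0|\le Ca_D$ on a smaller disc, while $|H_0|\le C(a_D+m_D)$ in $D_5$ by the maximum principle. Applying (S1) to $\log|H_0|$, for both signs, gives \eqref{three}.

\smallskip\noindent
\emph{Step 4: a derivative costs at most a factor $N$, that is,}
\be\label{up}
\sup_{D_{2,3}}U_pU_q\le CN\sup_{D_{1,4}}|h|U_q\,.
\ee
Take discs centered at $z_0\in D_{2,3}$, with a fixed $r$ such that $\DD_{3r}\subset D_{1,4}$. By \eqref{hupper}, $\log|h_0|\le CN$ in $\DD_{3r}$. By interior regularity and \eqref{L1},
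$$
\sup_{\DD_r}\log|h_0|\ge\sup_{\DD_{r/2}}\ell_p-C\ge-CN\,.
$$
So (S2) gives $\|h_0'/h_0\|_{L^1(\DD_r)}\le CN$. Since $U_p/|h|\le C(1+|\nabla s_0|+|h_0'/h_0|)$, the mean of $U_p/|h|$ over $\DD_r$ is at most $CN$. The sub-mean value property of $\ell_p+\ell_q$ and Jensen's inequality give
$$
\log(U_pU_q)(z_0)\le C+\mean_{\DD_r}\log(|h|U_q)+\log\mean_{\DD_r}(U_p/|h|)\,,
$$
and \eqref{up} follows.

\smallskip\noindent
\emph{Step 5: an integration gains the factor $N$ back, that is,}
\be\label{down}
m_D\le\frac CN\,\sup_{D_{4,6}}U_pU_q\,.
\ee
Take discs centered at a point $z_0\in\partial D_5$ where $m_D$ is attained. There are fixed $r,c>0$, and a unit vector $\mathbf e$ depending on $z_0$, such that $\DD_{3r}\subset D_{4,6}$ and $\mathbf e\cdot\nabla\omega_D\ge4c$ in $\DD_{3r}$. Put
$$
Z:=\sup_{D_{4,6}}e^{\ell_p+\ell_q}\,,\qquad\ell:=\ell_p+\ell_q-\log Z\le0\,,\qquad d:=-\mean_{\DD_r}\ell\ge0\,.
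$$
By \eqref{L1} and \eqref{upper}, $|\log Z|=o(N)$ and $d=o(N)$.

Let $\mu$ be the restriction to $\DD_{2r}$ of the Riesz measure of $\ell_p$. It is dominated by the Riesz measure of $\ell$, and $|\sup_{\DD_r}\ell|\le d$. So (S2) gives
\be\label{mass}
\mu(\DD_{2r})+\|\ell\|_{L^2(\DD_r)}\le Cd\,.
\ee
Write
$$
\ell_p(z)=k(z)+\int\log|z-\zeta|\,d\mu(\zeta)\,,
$$
with $k$ harmonic in $\DD_{2r}$. By \eqref{L1} and \eqref{mass}, the harmonic function $k/N-\omega_D$ tends to zero in $L^1(\DD_{2r})$, hence in $C^1(\overline\DD_{3r/2})$. In particular $\mathbf e\cdot\nabla k\ge3cN$ in $\DD_{3r/2}$.

Consider the exceptional set
$$
\mathcal E:=\Big\{z\in\DD_r:\int\frac{d\mu(\zeta)}{|z-\zeta|}>cN\Big\}\,.
$$
By Chebyshev's inequality its area satisfies $|\mathcal E|\le Cd/N=o(1)$. Let $z\in\DD_r\backslash\mathcal E$. From $\log|z-t\mathbf e-\zeta|\le\log|z-\zeta|+t/|z-\zeta|$ we get
$$
\ell_p(z-t\mathbf e)\le\ell_p(z)-2cNt\,,\qquad0\le t\le r/2\,.
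$$
From $\log|z-\zeta|\ge\log r-r/|z-\zeta|$ we get
$$
\ell_p(z)\ge N\omega_D(z)-crN-o(N)\,.
$$
The last inequality and \eqref{hupper} give
$$
|h(z-r\mathbf e/2)|\le e^{N\omega_D(z)-2crN+o(N)}\le e^{-crN+o(N)}\,U_p(z)\,.
$$
Integrating the gradient bound in \eqref{h} along the segment, we obtain
$$
|h(z)|\le C|h(z-r\mathbf e/2)|+CU_p(z)\int_0^{r/2}e^{-2cNt}\,dt\le\frac CN\,U_p(z)\,.
$$

Thus $\log(N|h|U_q/Z)\le C+\ell$ on $\DD_r\backslash\mathcal E$. On $\mathcal E$ the same quantity is at most $o(N)$, by \eqref{upper} and \eqref{hupper}. The sub-mean value property and \eqref{mass} now give
\begin{align*}
\log(Nm_D/Z)&\le C-d+C|\mathcal E|^{1/2}\|\ell\|_{L^2(\DD_r)}+o(N)\,|\mathcal E|\\
&\le C-d+o(1)\,d\le C\,.
\end{align*}
This proves \eqref{down}.

\smallskip\noindent
\emph{Step 6: conclusion.} Let $Y:=\max_D\sup_{D_{2,3}}U_uU_w$. By Lemma \ref{maxp} in the Appendix, $U_uU_w\le C_KY$ on each compact $K\subset\OO_1$. So \eqref{down} gives $m_D\le CY/N$, and then \eqref{three} and \eqref{up} give
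\be\label{loop}
\sup_{D_{2,3}}U_uU_w\le CN\big(a_D+a_D^\vartheta\,(Y/N)^{1-\vartheta}\big)\,.
\ee
Since $a_D\le1$, the maximum over $D$ yields $Y/N\le C(1+(Y/N)^{1-\vartheta})$. Hence $Y\le CN$.

Return to \eqref{loop} with $D\subset B$. We find $U_uU_w\le CNb^\vartheta$ on a fixed disc in $\OO_1$, while $U_uU_w\le C_KN$ on compact subsets of $\OO_1$. Apply (S1) to $\ell_u+\ell_w$ in a sufficiently large domain $V\Subset\OO_1$. For $D=\Omega_j$ this gives $U_uU_w\le CNb^{\vartheta'}$ on $D_{4,6}$, with a fixed $\vartheta'>0$. By \eqref{down}, $m_D\le Cb^{\vartheta'}$.

Finally, \eqref{H} with the lower sign shows that $\operatorname{Re}\bar\partial(hW_q^-)=-\frac14p\rho$. Therefore
$$
\Phi=2\,\Big|\operatorname{Im}\int_{\partial D_5}hW_q^-\,dz\Big|\le Cm_D\le Cb^{\vartheta'}\,,
$$
which is the required contradiction.\qed

\section{Inverse scattering by mixed obstacles.}

In this section (H1)--(H3) are assumed and $F:=F^\Lambda_\lambda$. By \eqref{factor}, $F$ is compact and self-adjoint. Let $\{\mu_k\}_1^\infty$ be its non-zero eigenvalues, repeated according to multiplicity, and $\{v_k\}_1^\infty$ corresponding orthonormal eigenfunctions.

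\begin{lemma}\label{range}
There is $C>0$ such that
\be\label{equiv}
C^{-1}\|Sf\|_\X^2\le\langle f,|F|f\rangle_{L^2(B)}\le C\|Sf\|_\X^2\,,\qquad f\in L^2(B)\,.
\ee
Consequently $\ker(F)=\ker(S)$ and $\ran(|F|^{1/2})=\ran(S^*)$.
\end{lemma}

\begin{proof}
Let $M_1:=\Pi_+M\Pi_-+\Pi_-M\Pi_+$. We first show that, after decreasing the exponent $\delta$ of Theorem \ref{flux},
\be\label{off}
|\langle\phi,M_1\psi\rangle|\le C\|\psi\|\,\|\phi\|^{1-\delta}\|S^*\phi\|^\delta\,.
\ee
We may take $\phi$ and $\psi$ real. By (H3) the pairing is a sum of terms $-\langle\phi,\Pi_j\gamma_0p\rangle$ with $p=\SL\,\Pi_i\psi$, $i\ne j$. Use \eqref{green}. On the curve appearing there $U_p\le C\|\psi\|$. Also $U_w\le C\|\phi\|^{1-\delta}\|S^*\phi\|^\delta$ on it, by (S1) applied to $\ell_w$ with $V\Subset\Omega_\ex$ and $V_0\Subset B$. This gives \eqref{off}.

For the rest of the proof identify $\X^*$ with $\X$ by the Riesz map, which commutes with every $\Pi_j$. Put $J:=\Pi_+-\Pi_-$ and $A:=(SS^*)^{1/2}$. Then $A$ is injective and $S=A\,\mathcal U$ with $\mathcal U\mathcal U^*=1$. Let $E_k$ be the spectral projection of $A$ for $(2^{-k-1},2^{-k}]$, $k\in\mathbb Z$. It vanishes for large negative $k$, and
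$$
\ran(A^\eta)=\big\{\xi\in\X:(2^{\eta k}\|E_k\xi\|)_k\in\ell^2\big\}\,,\qquad\eta>0\,.
$$
Each $\xi\in\ran(E_i)$ equals $Sf$ for some $f$ with $\|f\|\le2^{i+1}\|\xi\|$. For $\phi\in\ran(E_k)$ one has $\|S^*\phi\|\le2^{-k}\|\phi\|$. So \eqref{fluxest} and \eqref{off} imply
$$
\|E_kJE_i\|\le C\min\{1,2^{-\delta(k-i)}\}\,,\qquad\|E_kM_1\|\le C2^{-\delta k}\,.
$$
Fix $\eta=2^{-m}<\delta$, $m\in\mathbb N$. The sequence $2^{\eta k}\min\{1,2^{-\delta k}\}$ is summable over $\mathbb Z$. By Young's inequality and the bound on $E_kM_1$,
\be\label{inv}
J\ran(A^\eta)\subseteq\ran(A^\eta)\,,\qquad\ran(M_1)\subseteq\ran(A^\eta)\,.
\ee

By (H2), $J(M-M_1)=Q_0+\mathcal K$, with $Q_0$ positive definite and $\mathcal K$ compact and self-adjoint. The projections $E:=\sum_{k\le k_0}E_k$ tend strongly to $1$ as $k_0\to\infty$. So $Q_1:=Q_0+\mathcal K-E\mathcal KE$ is positive definite for large $k_0$. By \eqref{inv}, the operator
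$$
MQ_1^{-1}=J+(JE\mathcal KE+M_1)Q_1^{-1}
$$
leaves $\ran(A^\eta)$ invariant. Lemma \ref{krein} in the Appendix shows that $|AM^{-1}A|$ is comparable with $A^2$. Since $|F|=\mathcal U^*|AM^{-1}A|\,\mathcal U$, this is \eqref{equiv}. The range identity follows from Douglas' lemma \cite{Dg}.
\end{proof}

\subsection{Reconstruction of the shape and of the type.}

\begin{theorem}\label{main}
Let $\Omega,B\subset\RE^2$ be as in Section 2. Let $\Delta_\Lambda$ and $\lambda>\lambda_\Lambda$ satisfy {\rm(H1)--(H3)}; in particular, $\Delta_\Lambda$ may be any of the operators of Section \ref{local}. Then, for every $x\in\RE^2\backslash\overline B$,
\be\label{picard}
x\in\Omega\iff\sum_{k=1}^\infty\frac{|\langle g^x_\lambda,v_k\rangle_{L^2(B)}|^2}{|\mu_k|}<+\infty\,.
\ee
Moreover the function
\be\label{signed}
\mathcal I(x):=\sum_{k=1}^\infty\frac{|\langle g^x_\lambda,v_k\rangle_{L^2(B)}|^2}{\mu_k}\,,\qquad x\in\Omega\,,
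\ee
tends to $\pm\infty$ as $x$ approaches $\Gamma_\pm$.
\end{theorem}

\begin{proof}
If $f\in\ker(F)=\ker(S)$, then $R^0f$ vanishes in $\Omega$, hence in the connected set $\RE^2\backslash\overline B$. So $g^x_\lambda|_B$ is orthogonal to $\ker(F)$. The series in \eqref{picard} therefore converges exactly when $g^x_\lambda|_B\in\ran(|F|^{1/2})=\ran(S^*)$. By Lemma \ref{test} in the Appendix, this means $x\in\Omega$.

By \eqref{equiv} and the density of $\ran(S)$, there is an isomorphism $\mathcal V:\ker(F)^\perp\to\X$ with $S=\mathcal V|F|^{1/2}$. Then \eqref{factor} gives $\mathcal V^*M^{-1}\mathcal V=\sgn(F)$ on $\ker(F)^\perp$, that is, $M=\mathcal V\sgn(F)\mathcal V^*$. For $x\in\Omega_j$ let $\phi^x\in L^2(\Gamma_j)$ be given by Lemma \ref{test}. Since $g^x_\lambda|_B=|F|^{1/2}\mathcal V^*\phi^x$, we obtain
\be\label{value}
\mathcal I(x)=\langle\phi^x,\Pi_jM\Pi_j\phi^x\rangle\,.
\ee

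Let $x\to x_0\in\Gamma_j$. Then $\|\phi^x\|_{\X^*}\to\infty$. Otherwise a weak limit point $\phi$ would satisfy $S^*\phi=g^{x_0}_\lambda|_B$, against Lemma \ref{test}. On the other hand $\langle\phi^x,Sf\rangle=R^0f(x)$ stays bounded for each $f$. As $\ran(S)$ is dense, $\phi^x/\|\phi^x\|$ tends weakly to zero. By (H2) and \eqref{value}, if $\Gamma_j\subset\Gamma_\pm$ then
$$
\pm\mathcal I(x)\ge(c-o(1))\|\phi^x\|^2\to\infty\,.\qedhere
$$
\end{proof}

\subsection{Applications.}
\subsubsection{Sound-soft and sound-hard components.}
Suppose that each component carries either the Dirichlet or the Neumann condition. Then $\lambda_\Lambda=0$ and \eqref{picard} holds for every $\lambda>0$. By the proof of Lemma \ref{models}, the blocks $\Pi_jM\Pi_j$ are definite. So \eqref{value} shows that $\mathcal I<0$ at every point of a Dirichlet component and $\mathcal I>0$ at every point of a Neumann component.

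\subsubsection{Robin and semi-transparent components.}
The applications in \cite[Section 4.3]{MP} require $\alpha$ or $\theta$ to be positive on the whole of $\Gamma$. In Theorem \ref{main} the sign of $\alpha$ may vary from one component to another, $\beta$ and $\theta$ are subject to no sign condition, and all four conditions may occur in the same obstacle.

\section{Appendix.}

The first lemma is the analogue for $-\Delta+\lambda$ of Dong's inequality for eigenfunctions on surfaces \cite{Do}.

\begin{lemma}\label{dong}
If $p\not\equiv0$ is a real solution in a planar domain, then $\ell_p$ is subharmonic there.
\end{lemma}

\begin{proof}
Put $a:=\partial p$ and $E:=U_p^2/4=|a|^2+\frac\lambda4p^2$. Since $\bar\partial a=\frac\lambda4p$,
$$
\partial E=\bar a\,\partial a+\tfrac{3\lambda}4\,pa\,,\qquad\bar\partial\partial E=|\partial a|^2+\tfrac\lambda4|a|^2+\tfrac{3\lambda}4E\,.
$$
The Cauchy--Schwarz inequality gives $|\partial E|^2\le(|\partial a|^2+\frac{9\lambda}4|a|^2)E$. Where $E>0$ we get $\bar\partial\partial\log E\ge-\frac54\lambda$, so $\Delta\ell_p\ge-\frac52\lambda+4\lambda>0$. At the zeros of $E$ the sub-mean value inequality is trivial.
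\end{proof}

Because of the term $\lambda|z|^2$, Lemma \ref{dong} gives no maximum principle in unbounded domains. The next lemma is a substitute. The notation is that of Section \ref{tools}.

\begin{lemma}\label{maxp}
Let $u,w$ be real solutions in $\OO$ such that $U_u$ and $U_w$ decay exponentially at infinity. Put $Y:=\max_D\sup_{D_{2,3}}U_uU_w$. Then $U_uU_w\le C_KY$ on each compact $K\subset\OO_1$, with $C_K$ independent of $u$ and $w$.
\end{lemma}

\begin{proof}
It suffices to bound the four functions $Q=W_u^\pm W_w^\pm$ and $Q=iW_u^\pm W_w^\mp$. By \eqref{W}, $\bar\partial Q$ is real and $|\bar\partial Q|\le\kappa|Q|$. So the vector field $\xi:=(\operatorname{Re}Q,-\operatorname{Im}Q)$ is curl free, and $\operatorname{div}\xi+\mathbf b\cdot\xi=0$ for a measurable field $\mathbf b$ with $|\mathbf b|\le2\kappa$.

The circulations $2\pi\varpi_D$ of $\xi$ along the curves $\partial D_2$ are $O(Y)$. By the decay at infinity their sum is zero. Fix $z_D\in D$. Outside a large disc, $\sum_D\varpi_D\nabla\arg(z-z_D)$ has a single-valued potential. Cutting that potential off, we get a curl free field $\xi_0$ on $\overline{\OO_1}$ with the same circulations as $\xi$. It vanishes for $|z|\ge R$, with $R$ fixed, and $\|\xi_0\|_{C^1}\le CY$. Hence $\xi-\xi_0=\nabla\psi$, where
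$$
|\mathcal L\psi|\le CY1_{\{|z|\le R\}}\,,\qquad\mathcal L:=\Delta+\mathbf b\cdot\nabla\,.
$$
The function $\psi$ has a finite limit $c_\infty$ at infinity, and $\psi=c_D+O(Y)$ on $D_{2,3}$ for some constants $c_D$.

Choose one $D$ and put $\zeta:=e^{-\tau|z-z_D|}$. For a large fixed $\tau$,
$$
\mathcal L\zeta\ge\tau\big(\tau-|z-z_D|^{-1}-2\kappa\big)\zeta\ge\zeta\quad\text{in }\OO_1\,.
$$
The maximum principle for the subsolutions $\pm\psi+CY\zeta$ gives
$$
c_{\min}-CY\le\psi\le c_{\max}+CY\quad\text{in }\OO_1\,,
$$
where $c_{\min}$ and $c_{\max}$ are the least and the greatest of the numbers $c_\infty$, $c_D$. At least one of the two equals some $c_D$. Changing the sign of $\psi$ if necessary, we may assume that $c_{\min}=c_D$.

Then $\psi-c_D+CY$ is non-negative in $\OO_1$ and is $O(Y)$ on $D_{2,3}$. By the inhomogeneous Harnack inequality \cite[Theorems 8.17 and 8.18]{GT}, it is $O(Y)$ on compact subsets of the connected set $\OO_1$. Interior $W^{2,4}$ estimates \cite[Theorem 9.11]{GT} give $|\nabla\psi|\le C_KY$ on $K$. All the constants depend on $\mathbf b$ only through the bound $2\kappa$.
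\end{proof}

The next lemma is a version for bounded operators of \'Curgus' criterion for the regularity of a critical point \cite{Cu}. We include a direct proof. The notation $A_1\asymp A_2$ means $C^{-1}A_2\le A_1\le CA_2$ for some $C>0$.

\begin{lemma}\label{krein}
Let $A$ and $M$ be bounded self-adjoint operators in a Hilbert space, with $A\ge0$ injective and $M$ boundedly invertible. Suppose that $MQ$ leaves $\ran(A^\eta)$ invariant, for some positive definite $Q$ and some $\eta=2^{-m}$, $m\in\mathbb N$. Then $|AM^{-1}A|\asymp A^2$.
\end{lemma}

\begin{proof}
Put $R:=A^\eta$ and $T:=RM^{-1}R$. We show that $|T|\asymp R^2$, and that the invariance hypothesis holds for $2\eta$ with another $Q$. Iteration then proves the lemma.

By the closed graph theorem, $MQR=RZ$ with $Z$ bounded. Thus $TZ=RQR$, and
$$
(RQR)^2=TZZ^*T\le\|Z\|^2T^2\,.
$$
The square root is operator monotone, so $cR^2\le RQR\le\|Z\|\,|T|$. With $\Sigma:=\sgn(T)$ this gives
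$$
\langle\xi,|T|\xi\rangle=\langle R\xi,M^{-1}R\Sigma\xi\rangle\le C\|R\xi\|\,\big\||T|^{1/2}\xi\big\|\,.
$$
Hence $|T|\asymp R^2$, and so $|T|=RQ'R$ with $Q'$ positive definite.

Since $R$ is injective, $|T|=T\Sigma$ yields $MQ'R=R\Sigma$. Multiplying on the right by $T$, we get
$$
MQ'R^2M^{-1}R=R|T|=R^2Q'R\,.
$$
As $R$ has dense range, $MQ'R^2=R^2Q'M$. Therefore $MQ'$ leaves $\ran(A^{2\eta})$ invariant.
\end{proof}

The last lemma is the usual characterization by test functions; compare \cite[Lemma 5.1]{MP}.

\begin{lemma}\label{test}
Let $x\notin\overline B$. Then $g^x_\lambda|_B\in\ran(S^*)$ if and only if $x\in\Omega$. If $x\in\Omega_j$, then $g^x_\lambda|_B=S^*\phi^x$ with $\phi^x\in L^2(\Gamma_j)$.
\end{lemma}

\begin{proof}
If $x\in\Omega_j$, by \eqref{iso} there is $\phi^x\in L^2(\Gamma_j)$ with $\gamma_0\SL\phi^x=\gamma_0g^x_\lambda$ on $\Gamma_j$. Uniqueness in $H^1$ for the exterior Dirichlet problem gives $\SL\phi^x=g^x_\lambda$ outside $\overline\Omega_j$.

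Suppose that $x\notin\Omega$ and $\SL\phi=g^x_\lambda$ in $B$, with $\phi\in\X^*$. By analyticity the equality holds in $\Omega_\ex\backslash\{x\}$. This set contains a small open sector with vertex $x$, on which $\nabla g^x_\lambda$ is not square integrable. But $\SL\phi\in H^1(\RE^2)$, a contradiction.
\end{proof}

\end{document}
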